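# Computing the Reliability of Shellable Systems without a Shelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computing the reliability of a coherent system from its minimal path sets is #P-hard. Ball and Provan showed that it becomes easy once the path sets are arranged in a *shelling* order, but finding such an order is NP-hard. We show that the order is not needed. Given the minimal path sets of a shellable system in any order, we compute its exact reliability, for arbitrary rational component probabilities, in deterministic polynomial time. More precisely, we compile the system into a branching program of minimum width, from which conditional reliabilities, face numbers of all minors, and exact samples can be read off. The method has two parts. We first count the faces of a shellable complex from the dimensions of certain spaces of univariate polynomials. We then use these unweighted counts to answer the equivalence queries of an exact learning algorithm. The same algorithm applies to partitionable Cohen–Macaulay complexes.

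## 1 Introduction

A coherent system has $n$ components and is described by its *minimal path sets* $P_1,\dots,P_N$, the minimal sets of working components that keep it working. Suppose that component $v$ fails with probability $q_v$, independently of the others. The *reliability* of the system is the probability that it works. Computing it is weighted model counting for a monotone DNF, which is #P-hard even if every path set has two elements [20].

It is convenient to record the failed components. The sets of failures that the system survives form a simplicial complex $\Delta$ with facets $F_j=[n]\setminus P_j$, and the reliability is

$$\operatorname{Rel}(\Delta,q)=\sum_{x\in\Delta}\ \prod_{v\in x}q_v\prod_{v\notin x}(1-q_v). \tag{1}$$

The dimension of $\Delta$ is unbounded, so this sum can have exponentially many terms.

**From disjoint products to shellings.** A classical way to evaluate (1) is to split $\Delta$ into disjoint subcubes. Ball and Provan [1] related this method to shellability. A shelling of $\Delta$ splits it into $N$ intervals $[R_j,F_j]$, and then

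$$\operatorname{Rel}(\Delta,q)=\sum_{j=1}^N\ \prod_{v\in R_j}q_v\prod_{v\notin F_j}(1-q_v).$$

Matroid systems and threshold systems are shellable, and for them a shelling is easy to find. The theory was developed further by Boros et al. [5] and is surveyed in [7, Chapter 7].

This formula requires the order. Goaoc, Paták, Patáková, Tancer and Wagner [11] proved that deciding shellability is NP-complete. A proposed shelling can be checked in polynomial time. Hence, unless P = NP, no polynomial-time algorithm finds a shelling for every shellable input. This leaves the following question.

> Can the reliability of a shellable system be computed in polynomial time when no shelling is given?

An unweighted instance of the same difficulty appears in the problem list of Kaibel and Pfetsch [13]. They note that the $f$-vector of a simplicial polytope can be computed from its vertex-facet incidences if a shelling or a partition is available, and that no efficient way to find a shelling is known.

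**Contributions.** We answer the question affirmatively, for pure and nonpure complexes (Theorem 10). Our algorithm COMPILE (Section 4) never finds a shelling. It computes small rational matrices $A_i(0),A_i(1)$ such that the product $A_1(x_1)\cdots A_n(x_n)$ equals $1$ on the faces of $\Delta$ and $0$ elsewhere. The sum (1) then becomes a single matrix product.

We use shellability in two ways.

1. It determines the dimensions of certain spaces of polynomials that are defined without reference to an order. These dimensions count the faces of $\Delta$ that contain a given set.
2. It guarantees that matrices of size at most $N\times N$ suffice.

The main step is to pass from unweighted counts to arbitrary weights. The usual reductions are not available. Deleting a vertex can destroy shellability, as can replacing a component by two in series. Replacing components by parallel copies multiplies the number of path sets. Instead, we *learn* the matrices, and use the counts to find a point at which the current hypothesis is wrong.

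Both ingredients have a history. The count in Section 3 is an explicit form of the classical fact that the $h$-vector of a shellable complex can be read from its face ring [14, 19], or from its ring of piecewise polynomials [3]. Its triangular proof follows Kind and Kleinschmidt [14] and Guillemin and Zara [12]. Beimel et al. [2] showed that disjoint DNFs can be learned as multiplicity automata from membership and equivalence queries. We use a version of their learner, written as a cross interpolation [18]. What is new is the simulation of its equivalence queries by unweighted counts, and the resulting theorem. Matrix products of this kind have also been studied as a target language for knowledge compilation [17].

The best bound that we can assemble from earlier results is quasi-polynomial. A shellable system has polynomially many minimal cut sets [5]. One can list them with the algorithm of Fredman and Khachiyan [10] and then build a decision tree of quasi-polynomial size [9].

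**Outline.** Section 2 recalls shellings and branching programs. Section 3 derives face numbers from interpolation conditions. Section 4 presents the algorithm and its running time, and Section 5 proves it correct. Section 6 concludes. Appendix A contains the proofs omitted from Section 2, and Appendix B treats Cohen–Macaulay complexes.

## 2 Shellings, branching programs, and background

**Notation.** Let $n\ge1$ and $[n]=\{1,\dots,n\}$. We identify subsets of $[n]$ with strings in $\{0,1\}^n$, and write $F-v$ and $F+v$ for $F\setminus\{v\}$ and $F\cup\{v\}$. Throughout, $\Delta$ is a simplicial complex on $[n]$ with $N\geq1$ facets, and $f\colon\{0,1\}^n\to\{0,1\}$ is its indicator function. In particular, $f(0^n)=1$. For $R\subseteq F$, the *interval* $[R,F]$ is $\{x\mid R\subseteq x\subseteq F\}$. We put $a_+=\max(a,0)$.

**Coefficients.** All linear algebra is over $\mathbb Q$. We use both that the vertex labels are distinct scalars and that a sum of squares vanishes only if every term does.

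### 2.1 Shellings

**Definition 1 (Shelling).** An order $F_1,\dots,F_N$ of the facets is a *shelling* if, for every $j$, the subsets of $F_j$ that lie in no earlier facet form an interval $[R_j,F_j]$. A complex is *shellable* if it has a shelling. It is *partitionable* if it is a disjoint union of intervals $[R_F,F]$, one for each facet $F$.

Shellable complexes are partitionable. The facets may have different sizes, as in Björner and Wachs [4], to whom the following properties are due.

**Proposition 2.** Let $F_1,\dots,F_N$ be a shelling of $\Delta$.

1. No earlier facet contains $R_j$.
2. For each $v\in R_j$, the set $F_j-v$ lies in an earlier facet of size at least $|F_j|$.
3. No facet of size greater than $|F_j|$ contains $R_j$.
4. For each $\sigma\in\Delta$, the link $\operatorname{lk}\sigma$, whose facets are the sets $F_j\setminus\sigma$ with $\sigma\subseteq F_j$, is shellable.

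*Proof.* See Appendix A. ∎

### 2.2 Branching programs

**Definition 3 (Program).** A *program* of widths $w_0,\dots,w_n$, where $w_0=w_n=1$, consists of rational matrices $A_i(0),A_i(1)$ of size $w_{i-1}\times w_i$, for $1\le i\le n$. It computes the function
$$g(x)=A_1(x_1)\cdots A_n(x_n).$$

Programs are also known as read-once oblivious algebraic branching programs, or tensor trains.

For a list $U$ of strings of length $i$ and a list $W$ of strings of length $n-i$, let $f(U,W)$ be the matrix with entries $f(uw)$. Following Nisan [16], put
$$r_i=\operatorname{rank} f\big(\{0,1\}^i,\{0,1\}^{n-i}\big),\qquad r=\max_i r_i.$$
We call $r$ the *rank* of $\Delta$.

**Proposition 4.** Every program that computes $f$ has $w_i\ge r_i$ for all $i$. If $\Delta$ is partitionable, then $r\le N$.

**Proposition 5.** Let $g$ be computed by a program of widths at most $w$, and let $C$ be an interval. Then $\sum_{x\in C}g(x)$ and $\sum_{x\in C}g(x)^2$ can be computed with $O(nw^3)$ arithmetic operations. Moreover, for weights $\omega_i(b)$ in any commutative $\mathbb Q$-algebra,
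$$\sum_{x\in\{0,1\}^n} g(x)\prod_{i=1}^n\omega_i(x_i)=\prod_{i=1}^n\big(\omega_i(0)A_i(0)+\omega_i(1)A_i(1)\big). \tag{2}$$

*Proofs.* See Appendix A. ∎

## 3 Counting faces from interpolation conditions

We now recover the sizes of the sets $R_j$ without knowing the shelling. For $G\subseteq[n]$, let $\lambda_G=\sum_{v\in G}v$ be the sum of its vertex labels.

**Definition 6 (Interpolation space).** For $i,m\ge0$, let $V_{i,m}$ be the space of families $(p_F)$ of polynomials in $\mathbb Q[y]$ of degree at most $m$, indexed by the facets $F$ of size $i$, that satisfy the following conditions for every set $G$ of size $i-1$.

- **(V1)** If $G$ lies in a facet of size greater than $i$, then $p_F(\lambda_G)=0$ for all facets $F\supset G$ of size $i$.
- **(V2)** Otherwise, $p_F(\lambda_G)$ is the same for all facets $F\supset G$ of size $i$.

Put $a_{i,m}=\dim V_{i,m}$ and $a_{i,-1}=a_{i,-2}=0$, and define
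$$h_{i,m}=a_{i,m}-2a_{i,m-1}+a_{i,m-2}. \tag{3}$$

As an example, take the facets $123$, $234$ and $14$. For $i=3$, the only condition is $p_{123}(5)=p_{234}(5)$. Thus $a_{3,m}=2m+1$, and $h_{3,0}=h_{3,1}=1$. For $i=2$, the conditions are $p_{14}(1)=p_{14}(4)=0$, which gives $h_{2,2}=1$. All other $h_{i,m}$ vanish. This matches the shelling in the listed order, in which $R_1=\emptyset$, $R_2=\{4\}$ and $R_3=\{1,4\}$.

**Proposition 7.** For every shelling of $\Delta$,
$$a_{i,m}=\sum_{j:\,|F_j|=i}\big(m+1-|R_j|\big)_+ .$$

*Proof.* For a facet $F_j$ of size $i$, let $V^j\subseteq V_{i,m}$ consist of the families that vanish on all earlier facets of size $i$. Let $\pi_j$ be the projection $p\mapsto p_{F_j}$ on $V^j$. Its kernel is the next space of this filtration, or zero if $F_j$ is the last facet of size $i$. Hence $a_{i,m}=\sum_j\dim\operatorname{im}\pi_j$.

We claim that $\operatorname{im}\pi_j$ consists of the multiples of degree at most $m$ of
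$$z_j(y)=\prod_{v\in R_j}(y-\lambda_{F_j-v}).$$
These form a space of dimension $(m+1-|R_j|)_+$, so the claim proves the proposition.

Let $p\in V^j$ and $v\in R_j$, and put $G=F_j-v$. If $G$ lies in a facet of size greater than $i$, then $p_{F_j}(\lambda_G)=0$ by (V1). Otherwise, by Proposition 2(2), it lies in an earlier facet of size exactly $i$, and $p_{F_j}(\lambda_G)=0$ by (V2). The numbers $\lambda_{F_j-v}=\lambda_{F_j}-v$ are distinct for distinct $v$. Therefore $z_j$ divides $p_{F_j}$.

For the converse, define for each facet $F$ and each $v\in F$ the linear polynomial
$$\ell_{F,v}(y)=\frac{y-\lambda_{F-v}}{\prod_{u\in F-v}(v-u)}.$$
Let $G=F-w$ with $w\in F$. Since $\lambda_G-\lambda_{F-v}=v-w$, we have
$$\ell_{F,w}(\lambda_G)=0,\qquad \ell_{F,v}(\lambda_G)=\prod_{u\in G-v}\frac1{v-u}\quad\text{for }v\in G. \tag{4}$$

Given a polynomial $s$ of degree at most $m-|R_j|$, define a family by
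$$p_F=\begin{cases}s\cdot\prod_{v\in R_j}\ell_{F,v}&\text{if }R_j\subseteq F,\\ 0&\text{otherwise.}\end{cases}$$
By (4), for $G=F-w$,
$$p_F(\lambda_G)=\begin{cases}s(\lambda_G)\prod_{v\in R_j}\prod_{u\in G-v}(v-u)^{-1}&\text{if }R_j\subseteq G,\\ 0&\text{otherwise.}\end{cases}$$
This value depends only on $G$, so (V2) holds. If $G$ lies in a facet of size greater than $i$, then $R_j\not\subseteq G$ by Proposition 2(3), so (V1) holds. By Proposition 2(1), the family lies in $V^j$. Finally, $p_{F_j}$ is a nonzero constant multiple of $s\,z_j$. This proves the claim. ∎

**Theorem 8.** For every shelling of $\Delta$, the number $h_{i,m}$ counts the indices $j$ with $|F_j|=i$ and $|R_j|=m$. Consequently,
$$|\Delta|=\sum_{0\le m\le i\le n}h_{i,m}\,2^{\,i-m}. \tag{5}$$

*Proof.* The second difference of $m\mapsto(m+1-k)_+$ is $1$ at $m=k$ and $0$ elsewhere. The first statement thus follows from Proposition 7. The second follows because the intervals $[R_j,F_j]$ partition $\Delta$. ∎

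In the example, (5) gives $8+4+1=13$ faces. The same formula holds for a second class of complexes.

**Proposition 9.** Equation (5) holds for every complex that is Cohen–Macaulay over $\mathbb Q$.

*Proof.* See Appendix B. ∎

## 4 The compilation algorithm

### 4.1 Input, output, and data structures

**Input:** The facets of $\Delta$, in any order. We assume that $\Delta$ is shellable or Cohen–Macaulay over $\mathbb Q$. The algorithm does not test this assumption.

**Output:** A program that computes $f$.

**Tables.** For each $0\le i\le n$, we maintain lists $U_i\subseteq\{0,1\}^i$ and $W_i\subseteq\{0,1\}^{n-i}$ of equal length, such that
$$B_i=f(U_i,W_i)\quad\text{is invertible.} \tag{6}$$
Initially $U_i=\{0^i\}$ and $W_i=\{0^{n-i}\}$, so that $B_i=(1)$. The lists for $i=0$ and $i=n$ never change.

**Hypothesis.** The tables define a program by
$$A_i(b)=f(U_{i-1}b,\,W_i)\,B_i^{-1}, \tag{7}$$
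where $U_{i-1}b$ arises by appending the bit $b$ to each string of $U_{i-1}$. We write $g$ for the function that this program computes.

### 4.2 Algorithm

The main routine alternates between looking for an error of $g$ and enlarging one table.

**Algorithm COMPILE** ($\Delta$)

1. Initialize the tables.
2. Compute the program (7) and call COUNTEREXAMPLE($g$).
3. If the answer is "none", output the program and stop.
4. Otherwise, call EXTEND($x$) on the returned point $x$ and go to step 2.

The routine COUNT returns the number of faces that contain $\sigma$.

**Algorithm COUNT** ($\sigma$)

1. If no facet contains $\sigma$, return $0$.
2. Compute the numbers $a_{i,m}$ of $\operatorname{lk}\sigma$, for $0\le m\le i\le n$.
3. Return the value given by (3) and (5).

The routine COUNTEREXAMPLE first checks $g$ on the faces, one facet at a time. The non-faces are not given to us as a union of intervals, and it is for them that we need COUNT. Define
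$$E(\sigma)=\sum_{x\supseteq\sigma}g(x)^2-\text{COUNT}(\sigma).$$

**Algorithm COUNTEREXAMPLE** ($g$)

1. For each facet $F$, compute $\sum_{x\subseteq F}(g(x)-1)^2$. If this sum is positive, fix the coordinates in $F$ one at a time, keeping the sum over the remaining interval positive, and return the resulting point.
2. If $E(\emptyset)=0$, return "none".
3. Set $\sigma:=\emptyset$. For $v:=1$ to $n$: if $E(\sigma+v)>0$, set $\sigma:=\sigma+v$.
4. Return $\sigma$.

The routine EXTEND turns an error into a larger invertible matrix. We write $x_{>i}$ for the suffix $x_{i+1}\cdots x_n$.

**Algorithm EXTEND** ($x$)

1. Find $1\le i\le n-1$ and $u\in U_{i-1}$ such that
$$\delta(i,u):=f(u\,x_i\,x_{>i})-f(ux_i,W_i)\,B_i^{-1}\,f(U_i,x_{>i})\neq0.$$
2. Append $ux_i$ to $U_i$ and $x_{>i}$ to $W_i$.

### 4.3 Time complexity analysis

By (6), we always have $|U_i|\le r_i$. Each call of EXTEND lengthens one list $U_i$. So COMPILE runs for at most $nr$ rounds, and all widths are at most $r$. One evaluation of $f$ takes $O(nN)$ operations.

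**Analysis of COUNT.** Suppose that the link has $N_i$ facets of size $i$. Each pair of a facet $F$ and a set $G=F-v$ contributes at most one equation: for (V2), we compare one chosen facet containing $G$ with each of the others. The space $V_{i,i}$ is therefore the kernel of an integer matrix with at most $iN_i$ rows and $(i+1)N_i$ columns. If we sort the columns by the exponent of $y$, a single elimination yields $a_{i,m}$ for all $m\le i$. In total, COUNT takes $O(n^3N^3)$ operations.

**Analysis of COUNTEREXAMPLE.** The routine computes $O(N+n)$ sums over intervals and calls COUNT at most $n+1$ times. By Proposition 5, it takes $O\big((N+n)nr^3+n^4N^3\big)$ operations.

**Analysis of EXTEND and of (7).** Together, these require $O(nr^2)$ evaluations of $f$ and $O(nr^3)$ further operations.

**Bit complexity.** The entries of the matrices in COUNT have $O(n\log n)$ bits, and the $B_i$ are $0/1$ matrices. Elimination on such matrices has polynomial bit complexity [8]. The matrices $A_i(b)$ are recomputed from the tables in each round. Their entries have the common denominator $\det B_i$ and have $O(r\log(r+1))$ bits. All sums in Proposition 5 therefore have polynomially many bits.

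Together with the proof of correctness in Section 5, we obtain the main result.

**Theorem 10.** Let $\Delta$ be a simplicial complex on $[n]$, given by its $N$ facets in any order.

1. If $\Delta$ is shellable, then COMPILE deterministically computes a program for its indicator function. It uses $O\big(n^2N^4(n^3+N)\big)$ arithmetic operations on numbers of polynomial length. Every width is at most $N$ and is the minimum possible for the given order of the variables.
2. The same holds if $\Delta$ is partitionable and Cohen–Macaulay over $\mathbb Q$.
3. For every complex that is Cohen–Macaulay over $\mathbb Q$, COMPILE computes a program of minimum widths in time polynomial in $n$, $N$ and the rank $r$.

**Corollary 11.** Under the assumptions of Theorem 10(1) or (2), the following can be done in polynomial time.

1. Compute $\operatorname{Rel}(\Delta,q)$ exactly for any rational $q$, also conditioned on the states of any set of components.
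2. Count the faces of each size in any interval, and hence compute the $f$-vector of every minor of $\Delta$.
3. Sample a failure set from the product distribution conditioned on the system working, provided that $\operatorname{Rel}(\Delta,q)>0$. Here the running time is in expectation.

*Proof.* For (1), apply (2) with $\omega_v(1)=q_v$ and $\omega_v(0)=1-q_v$. To fix the state of $v$, replace $q_v$ by $0$ or $1$. For (2), use the weights $\omega_v(1)=t$ and $\omega_v(0)=1$ in $\mathbb Q[t]$, and give weight zero to the values that the interval excludes. For (3), sample the coordinates in turn, using the conditional probabilities given by (1). ∎

Boundaries of simplicial polytopes are shellable [6], so their $f$-vectors can be computed from the vertex-facet incidences alone. Theorem 10(2) covers all complete simplicial fans, which are spheres and are partitionable [15].

## 5 Correctness of the algorithm COMPILE

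We show that COUNTEREXAMPLE finds an error whenever there is one, and that EXTEND always makes progress.

### 5.1 Correctness of COUNT and COUNTEREXAMPLE

**Lemma 12.** COUNT($\sigma$) is the number of faces of $\Delta$ that contain $\sigma$.

*Proof.* This is clear if $\sigma\notin\Delta$. Otherwise, these faces correspond bijectively to the faces of $\operatorname{lk}\sigma$. If $\Delta$ is shellable, then so is the link, by Proposition 2(4), and Theorem 8 applies. If $\Delta$ is Cohen–Macaulay, then so is the link, by Reisner's criterion [19], and Proposition 9 applies. ∎

**Proposition 13.** If $g=f$, then COUNTEREXAMPLE returns "none". Otherwise, it returns a point $x$ with $g(x)\ne f(x)$.

*Proof.* Suppose that a sum in step 1 is positive. Fixing a coordinate splits an interval into two, and at least one of them has a positive sum. Step 1 therefore returns a face $x$ with $g(x)\neq1$.

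Now suppose that all these sums vanish, so that $g=1$ on $\Delta$. By Lemma 12,
$$E(\sigma)=\sum_{x\supseteq\sigma,\ x\notin\Delta}g(x)^2. \tag{8}$$
Thus $E(\emptyset)=0$ if and only if $g=f$. Moreover, $E$ is nonnegative and cannot increase when $\sigma$ grows.

Assume that $E(\emptyset)>0$, and let $\sigma$ be the set returned in step 4. By construction, $E(\sigma)>0$. Each $v\notin\sigma$ was rejected at some stage $\sigma'\subseteq\sigma$, so
$$0\le E(\sigma+v)\le E(\sigma'+v)=0.$$
Every proper superset of $\sigma$ contains some $\sigma+v$, and hence contributes nothing to (8). The only positive term in (8) is therefore the one with $x=\sigma$. This means that $\sigma\notin\Delta$ and $g(\sigma)\ne0$. ∎

Step 3 only ever adds vertices to $\sigma$. For this reason it needs counts for links only, and never for deletions.

### 5.2 Correctness of EXTEND

**Proposition 14.** If (6) holds and $g(x)\ne f(x)$, then EXTEND($x$) finds a pair $(i,u)$, and (6) still holds afterwards.

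*Proof.* For $0\le i\le n$, define the number
$$s_i=A_1(x_1)\cdots A_i(x_i)\,f(U_i,x_{>i}).$$
The list $U_0$ consists of the empty string, so $s_0=f(x)$. Since $U_n=\{0^n\}$ and $f(0^n)=1$, we have $s_n=g(x)$. Hence $s_{i-1}\ne s_i$ for some $i$.

Let $\alpha=A_1(x_1)\cdots A_{i-1}(x_{i-1})$, a row vector indexed by $U_{i-1}$. By (7),
$$s_{i-1}-s_i=\alpha\Big(f(U_{i-1}x_i,\,x_{>i})-f(U_{i-1}x_i,W_i)\,B_i^{-1}f(U_i,x_{>i})\Big)=\sum_{u\in U_{i-1}}\alpha_u\,\delta(i,u).$$
So some $\delta(i,u)$ is nonzero. For $i=n$, both $x_{>n}$ and the only string in $W_n$ are empty, and $B_n=(1)$. Hence $\delta(n,u)=0$, and we must have $i\le n-1$.

Finally, $\delta(i,u)$ is the Schur complement of $B_i$ in the enlarged matrix. That matrix has determinant $\det(B_i)\,\delta(i,u)\ne0$. ∎

### 5.3 Termination and minimality

*Proof of Theorem 10.* By Propositions 13 and 14, every round either stops with $g=f$ or enlarges one invertible matrix $B_i$. As $B_i$ has size at most $r_i$, the algorithm stops within $nr$ rounds. The final widths satisfy $|U_i|\le r_i$, so they are minimum by Proposition 4.

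The analysis in Section 4.3 now gives (3). In cases (1) and (2), Proposition 4 gives $r\le N$. There are then at most $nN$ rounds of $O(n^4N^3+nN^4)$ operations each. ∎

**Remark 15.** Apart from the bound on $r$, the assumptions on $\Delta$ entered only through Lemma 12. So for *every* complex, computing the reliability reduces to counting the faces of links, in time polynomial in $n$, $N$ and $r$. In particular, on any class of partitionable complexes that is closed under links, a polynomial-time algorithm for the number of faces yields one for the reliability.

## 6 Conclusion

Finding a shelling is NP-hard, but its main algorithmic benefit can be obtained without finding it. The existence of a shelling fixes the dimensions of the interpolation spaces and bounds the rank. The first fact lets us detect errors in a hypothesis, and the second limits the number of corrections.

Three questions remain.

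1. Is the rank of every Cohen–Macaulay complex polynomial in $n$ and $N$? By Theorem 10(3), reliability would then be tractable for all of them.
2. Can the faces of a partitionable complex be counted in polynomial time when no partition is given? By Remark 15, this would also settle the weighted problem for that class.
3. Boros et al. [5] allow shellable DNFs with non-minimal terms, and they dualize shellable DNFs in polynomial time. Our proof needs the terms to be minimal and does not produce the dual. Can either be achieved without the order?

## A Proofs omitted from Section 2

*Proof of Proposition 2.* Statement (1) is part of the definition.

For (2), the set $F_j-v$ does not contain $R_j$, so it lies in an earlier facet $F_l$. Facets are incomparable, so $F_l\ne F_j-v$. Hence $|F_l|\ge|F_j|$.

For (3), suppose otherwise, and let $k$ be minimal with $R_j\subseteq F_k$ and $|F_k|>|F_j|$. By (1), we have $k>j$. The subset $R_j$ of $F_k$ lies in the earlier facet $F_j$, so it does not contain $R_k$. Choose $v\in R_k\setminus R_j$. By (2), there is an $l<k$ with $R_j\subseteq F_k-v\subseteq F_l$ and $|F_l|\ge|F_k|$. This contradicts the choice of $k$.

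For (4), keep the induced order. A set $\tau\subseteq F_j\setminus\sigma$ lies in no earlier facet of the link if and only if $\tau\cup\sigma$ lies in no earlier facet of $\Delta$. This holds if and only if $R_j\setminus\sigma\subseteq\tau$. ∎

*Proof of Proposition 4.* A program factors the matrix that defines $r_i$ through a space of dimension $w_i$. If $\Delta$ is partitionable, then $f$ is a sum of $N$ indicator functions of intervals. Each of them is a product of functions of single coordinates, and so contributes a matrix of rank one. ∎

*Proof of Proposition 5.* Equation (2) follows by expanding the product. Write $C=C_1\times\dots\times C_n$ with $C_i\subseteq\{0,1\}$. The sum of $g$ over $C$ is a special case of (2). For the sum of squares, put
$$X_0=(1),\qquad X_i=\sum_{b\in C_i}A_i(b)^{\mathsf T}X_{i-1}A_i(b).$$
Then $X_n=\sum_{x\in C}g(x)^2$. ∎

## B Counting faces of Cohen–Macaulay complexes

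We use the following standard facts [19]. A Cohen–Macaulay complex is pure, and its links are Cohen–Macaulay. Any two of its facets are joined by a sequence of facets in which consecutive ones share a ridge. If its facets have size $i$ and its $h$-vector is $(h_0,\dots,h_i)$, then its face ring has Hilbert series $\sum_m h_mt^m/(1-t)^i$, and it has $\sum_mh_m2^{i-m}$ faces.

*Proof of Proposition 9.* It suffices to show that $h_{i,m}=h_m$. Complexes with $i\le1$ are shellable, so assume $i\ge2$.

Let $S=\mathbb Q[X_1,\dots,X_n]$, with irrelevant ideal $\mathfrak m$, and let $S_\sigma=S/(X_v\mid v\notin\sigma)$. Put $P=\bigoplus_FS_F$, with one summand for each facet. Put $Q=\bigoplus S_G$, with one summand for each pair of facets that meet in a ridge $G$. Let $\varphi\colon P\to Q$ take the difference of the two restrictions.

In a multidegree with support $\sigma$, the kernel of $\varphi$ consists of the functions on the facets containing $\sigma$ that agree across ridges. By the connectivity of $\operatorname{lk}\sigma$, these functions are constant. Hence $\ker\varphi$ is the face ring $M=\mathbb Q[\Delta]$.

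Define $\theta_k=\sum_v v^kX_v$, and let a bar denote reduction modulo $\theta=(\theta_0,\dots,\theta_{i-3})$. By the Vandermonde determinant, $\theta$ is a regular sequence on $S_\sigma$ if $|\sigma|\ge i-2$, and $\overline{S_\sigma}$ has finite length otherwise. Every finitely generated multigraded $S$-module $L$ has a finite filtration whose factors are shifts of modules $S_\sigma$. Thus $\operatorname{Tor}_1^S(L,\overline S)$ has finite length.

Applying this to the image and the cokernel of $\varphi$ shows that the complex
$$0\to\overline M\to\overline P\xrightarrow{\ \overline\varphi\ }\overline Q$$
has homology of finite length at $\overline M$ and at $\overline P$. The forms $\theta_0,\dots,\theta_{i-1}$ are a system of parameters of $M$, so $\overline M$ has depth two. Therefore $\overline M\to\overline P$ is injective. Since $H^0_{\mathfrak m}(\overline P)=0$ and $H^1_{\mathfrak m}(\overline M)=0$, the finite-length module $\ker\overline\varphi/\overline M$ vanishes as well. So $\ker\overline\varphi=\overline M$, and this module has Hilbert series $\sum_mh_mt^m/(1-t)^2$.

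It remains to identify $\ker\overline\varphi$. For a facet $F$, we have $\overline{S_F}=\mathbb Q[\theta_{i-2},\theta_{i-1}]$. For a ridge $G$, the polynomial
$$\prod_{u\in G}(z-u)=z^{i-1}-\lambda_Gz^{i-2}+\cdots$$
vanishes at every $v\in G$. Hence $\overline{S_G}=\mathbb Q[\theta_{i-2}]$, and $\theta_{i-1}=\lambda_G\,\theta_{i-2}$ in this ring. Setting $y=\theta_{i-1}/\theta_{i-2}$ identifies the degree-$m$ part of $\ker\overline\varphi$ with $V_{i,m}$. Thus
$$\sum_m a_{i,m}t^m=\frac{\sum_mh_mt^m}{(1-t)^2},$$
and (3) gives $h_{i,m}=h_m$. ∎
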